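\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P^1}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cS{\mathcal S}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

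\begin{document}
\title{Wild ramification as a confluence of tame ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which wildly ramified local systems on a curve in characteristic $p$ are limits of tame local systems in the same characteristic. An $\ell$-adic local system is such a limit if and only if its determinant is tame. A Galois cover with group $G$ is a limit of tame $G$-covers if and only if its maximal $p$-group quotient is unramified.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Ar}, D.~Arinkin extended N.~Katz's description of rigid local systems \cite{Ka} from regular to irregular singularities. The last section of that paper records P.~Deligne's observation that, for small rank, the argument also applies to wildly ramified $\ell$-adic sheaves. This is an instance of the analogy in which regular singularities correspond to tame ramification, and irregular singularities to wild ramification.

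For connections, the two kinds of singularities are related by \emph{confluence}. A pole $A(z)\,dz/z^n$ is a limit of simple poles, obtained by replacing $z^n$ with a polynomial having distinct roots. Refined forms of this construction are due to T.~Oshima \cite{Os} and K.~Hiroe \cite{Hi}.

In characteristic $p$, the corresponding statement fails in rank one. A tame $\Z/p$-cover is unramified, and so are its limits. To obtain an Artin--Schreier sheaf as a limit of Kummer sheaves, one has to pass to characteristic zero \cite{OSS}.

We prove that this is the only obstruction:
\begin{itemize}
\item An $\ell$-adic local system on a curve in characteristic $p$ is a limit of tame local systems in characteristic $p$ if and only if its determinant is tame.
\item If a finite group $G$ has no quotient of order $p$, then every $G$-cover of a curve, however wild, deforms in characteristic $p$ to tame $G$-covers of the same curve.
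\end{itemize}
Both statements are cases of Theorem~\ref{th:main}. There is no restriction on $p$, the rank, the genus, or the ramification. We also show that \emph{rigid} tame local systems with quasi-unipotent local monodromy have only tame limits (Proposition~\ref{pp:rigid}). So wild rigid sheaves are not confluent forms of these tame ones, in contrast with the classical confluent hypergeometric equations.

The closest earlier result that we know is M.~Garuti's theorem \cite{Ga} that every Galois cover lifts birationally to characteristic zero. There the ramification indices of the lifting may be divisible by $p$, and no obstruction appears. Like Garuti, we fill in discs with covers having a prescribed boundary, and like his theorem, ours does not preserve the conductor (Section~\ref{sc:number}). Deformations in equal characteristic are studied in \cite{BM,Pr,PZ}. In those papers the covering curve remains smooth, so the ramification remains wild.

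We use the patching methods of D.~Harbater and M.~Raynaud \cite{Ha2,Ra2}, and L.~Puig's hyperfocal subgroup theorem \cite{Pu}. The idea of exploiting the bad reduction of \'etale $p$-covers comes from the work of Raynaud \cite{Ra1} and A.~Tamagawa \cite{Ta}.

\section{Main results}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $K$ be the completion of an algebraic closure of $k((s))$. Its valuation ring $\cO_K$ has residue field $k$. Let $X$ be a smooth connected projective curve over $k$, and $U\subset X$ a dense open set.

\subsection{Torsors and specialization}
Let $G$ be a profinite group that has an open normal subgroup of order prime to $p$. Examples are finite groups and compact $\ell$-adic Lie groups with $\ell\ne p$. Denote by $O^p(G)$ the kernel of the map from $G$ onto its maximal pro-$p$ quotient.

A $G$-torsor on $U$ is the same as a continuous homomorphism $\rho:\pi_1(U)\to G$, up to conjugation. It need not be connected. It is \emph{tame} if its inertia groups at all points of $X$ have order prime to $p$. We use the same terms over $K$.

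The local ring of $X\otimes_k\cO_K$ at the generic point of the special fiber is a valuation ring of $K(X)$ with residue field $k(X)$. It defines the \emph{Gauss valuation}.

\begin{definition}
A $G$-torsor on a dense open subset of $X_K$ \emph{specializes} to $\rho$ if it is unramified at the Gauss valuation and the induced torsor over $k(X)$ is isomorphic to $\rho$. Specialization of $\ell$-adic local systems is defined in the same way.
\end{definition}

\begin{example}\label{ex:elliptic}
Suppose $p$ is odd. Let $E$ be an ordinary elliptic curve over $K$ with supersingular reduction. The Verschiebung $V:E^{(p)}\to E$ is an \'etale $\Z/p$-cover. Therefore
$$E^{(p)}\to E/\{\pm1\}=\PP$$
is a tame cover with dihedral group of order $2p$, with four branch points of index two.

In formal coordinates, $V(z)=az+\dots+bz^p+\cdots$, where $0<|a|<1=|b|$, and the coefficients of $z^2,\dots,z^{p-1}$ are divisible by $a$. Put $z=\lambda w$ with $\lambda^{p-1}=-a/b$. Then $V/(b\lambda^p)$ reduces to $w^p-w$. So in a rescaled coordinate $\tau$ on $\PP$, the cover specializes to
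$$(w^p-w)^2=\tau .$$
Three of the tame branch points have merged into a wild point at $\tau=\infty$.
\end{example}

\subsection{Main theorem}

\begin{THEOREM}\label{th:main}
Let $\rho$ be a $G$-torsor on $U$. The following conditions are equivalent:
\begin{enumerate}
\item\label{it:limit} Some tame $G$-torsor on a dense open subset of $X_K$ specializes to $\rho$.
\item\label{it:inertia} All wild inertia groups of $\rho$ lie in $O^p(G)$. In other words, the $G/O^p(G)$-torsor induced by $\rho$ is unramified on $X$.
\end{enumerate}
When they hold, the tame torsor can be chosen to be isomorphic to $\rho_K$ outside arbitrarily small analytic discs around the wild points of $\rho$.
\end{THEOREM}

The proof is given in Section~\ref{sc:proof}. Note that the monodromy group of the tame torsor contains that of $\rho$. For finite $G$, the deformation can be taken over an algebraic curve (Corollary~\ref{co:family}).

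\begin{THEOREM}\label{th:ladic}
Let $\ell\ne p$. A $\Ql$-local system $L$ on $U$ is the specialization of a tame local system if and only if $\det L$ is tame.
\end{THEOREM}

\begin{proof}
The monodromy of $L$ lies in $G=\GL_n(\Lambda)$, where $\Lambda$ is the ring of integers of a finite extension of $\mathbb Q_\ell$. The group $\SL_n(\Lambda)$ is generated by elementary matrices, which lie in pro-$\ell$ subgroups. Hence $\SL_n(\Lambda)\subset O^p(G)$, and Theorem~\ref{th:main} applies when $\det L$ is tame.

For the converse, enlarge $\Lambda$ and apply Theorem~\ref{th:main} to $\det L$ and $G=\Lambda^\times$. In this case $O^p(G)$ has order prime to $p$.
\end{proof}

In the same way, if $\mathbf G$ is split, semisimple and simply connected, then $\mathbf G(\Lambda)$ is generated by its root subgroups. So every $\mathbf G(\Lambda)$-torsor is the specialization of a tame one.

\section{Torsors and their modifications}

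In this section all curves are over $K$, and analytic curves are understood in the sense of Berkovich.

\subsection{Branched torsors}
Let $H$ be a finite group. From now on, an \emph{$H$-torsor} on a smooth curve may be branched. It is a finite map from a smooth curve with an $H$-action that is a torsor outside finitely many $K$-points. Pullbacks and fiber products are normalized. For a profinite group, we take compatible systems of torsors under its finite quotients, with a common finite branch set. A torsor under a subgroup is also regarded as a torsor under the whole group, by induction.

We use the following standard facts.
\begin{itemize}
\item Analytic torsors can be glued along open sets. On a projective curve they are algebraic \cite[\S3.4]{Be1}.
\item Finite \'etale covers of the germ of an analytic space at a point are equivalent to finite \'etale covers of the completed residue field \cite[Theorem~3.4.1]{Be2}.
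\item Let $\varepsilon\notin|K^\times|$ be a positive number. The absolute value $|\sum a_it^i|_\varepsilon=\max|a_i|\varepsilon^i$ defines a point $\eta_\varepsilon$ of the line. The annuli $\varepsilon_1<|t|<\varepsilon_2$ containing $\eta_\varepsilon$ form a basis of its neighborhoods.
\item An unramified $\Z/p$-torsor on an affinoid is given by an equation $w^p-w=f$. It is trivial if $|f|<1$.
\end{itemize}

\subsection{Lifting through $p$-groups}
Let $B\subset H$ be a normal $p$-subgroup. A \emph{lift} of an $H/B$-torsor $\cS$ is an $H$-torsor $\cT$ together with an isomorphism $\cT/B\simeq\cS$. Over a field of characteristic $p$, lifts always exist, because the $p$-cohomological dimension is at most one \cite[II.2.2]{Se}.

The next lemma is of a well-known type, compare \cite{Ha1}. We need to allow absolute values that are not discrete.

\begin{lemma}\label{lm:approx}
Let $\cS$ be an $H/B$-torsor over $F=K(t)$. Suppose we are given lifts of $\cS$ over the completions $F_v$ at finitely many inequivalent nontrivial absolute values $v$. Then there is a lift over $F$ that induces all of them.
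\end{lemma}

\begin{proof}
By induction along a chief series, we may assume that $B$ is elementary abelian. The torsor $\cS$ makes $B$ a Galois module. Over any extension $L$ of $F$, the isomorphism classes of lifts form a principal homogeneous space under $H^1(L,B)$. So it suffices to show that $H^1(F,B)\to\prod_vH^1(F_v,B)$ is surjective.

Put $V=(B\otimes_{\F_p}F^{\rm sep})^{\Gal(F^{\rm sep}/F)}$, and let $\varphi$ be the Frobenius map on the second factor. The Artin--Schreier sequence and Hilbert's Theorem 90 give
$$H^1(L,B)=(V\otimes_FL)/(\varphi-1)(V\otimes_FL).$$
For $L=F_v$, the map $\varphi$ contracts a neighborhood of zero, so the image of $\varphi-1$ is open. The claim follows from weak approximation in $V$.
\end{proof}

\subsection{Removable germs}
A \emph{germ} is a torsor over $K((t))$ under a finite group. Its monodromy group is an extension of a cyclic group of order prime to $p$ by a $p$-group. Applying Lemma~\ref{lm:approx} to a Kummer torsor, we see that every germ comes from an algebraic torsor on $\PP$. We always represent a germ by the restriction of such a torsor to a disc $|t|<r$ containing no branch point other than $0$. Two representatives agree on a smaller disc, since the analytic local ring at $0$ is henselian.

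We say that a $G$-torsor \emph{has germ $T$} at a $K$-point if it is induced from $T$ near this point.

\begin{definition}
Let $T$ be a germ with values in a finite subgroup of $G$, and let $0<\delta<r$. A \emph{$\delta$-modification} of $T$ is a $G$-torsor on $|t|<r$ together with an isomorphism to $T$ over $\delta<|t|<r$.

The germ $T$ is \emph{removable in $G$} if it has a tame $\delta$-modification for every $\delta$. A finite $p$-subgroup $Q\subset G$ is \emph{removable in $G$} if every germ with values in $Q$ is removable in $G$.
\end{definition}

Removability does not depend on the representative. It has the following properties.
\begin{enumerate}
\item[(R1)] It is preserved by homomorphisms $G\to G'$, and in particular by conjugation.
\item[(R2)] It is preserved by pullback along a nonconstant map of germs of smooth curves. Indeed, a pullback of a tame torsor is tame.
\item[(R3)] Suppose that for every $\delta$, there is a $\delta$-modification of $T$ that at each point is tame or has a removable germ. Then $T$ is removable. Indeed, we can modify it again in small disjoint discs around its wild points.
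\end{enumerate}

\begin{lemma}\label{lm:lift}
Let $H$ be finite, $B\subset H$ a normal $p$-subgroup, and $T$ an $H$-germ. Let $\cS$ be an $H/B$-torsor that is a $\delta$-modification of $T/B$. At finitely many points $x$ with $|x|\le\delta$, fix a lift $T_x$ of the germ of $\cS$.

Then for every $\delta'\in(\delta,r)$ there is a lift $\cT$ of $\cS$ that has the germs $T_x$ and is isomorphic to $T$, as a lift of $\cS$, over $\delta'<|t|<r$. At any point where $\cS$ is unramified, the germ of $\cT$ has values in $B$.
\end{lemma}

\begin{proof}
Extend $\cS$ to $\PP$ by gluing it with $T/B$. The result is algebraic. Choose $\varepsilon\in(\delta,\delta')$ outside $|K^\times|$. Lemma~\ref{lm:approx} gives an algebraic lift $\cT'$ that induces $T_x$ at each $x$ and induces $T$ at $\eta_\varepsilon$. The lifts $\cT'$ and $T$ are then isomorphic over an annulus $\varepsilon_1<|t|<\varepsilon_2$, with $\delta<\varepsilon_1<\varepsilon_2<\delta'$. Glue $\cT'$ on $|t|<\varepsilon_2$ to $T$ on $\varepsilon_1<|t|<r$. The last claim is clear.
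\end{proof}

\begin{corollary}\label{co:extension}
Let $H\subset G$ be finite, and let $B\subset H$ be a normal $p$-subgroup that is removable in $G$. An $H$-germ $T$ is removable in $G$ in each of the following cases:
\begin{enumerate}
\item\label{it:ext1} The germ $T/B$ has some lift that is removable in $G$.
\item\label{it:ext2} The germ $T/B$ is removable in $H/B$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lm:lift} and (R3). In case \eqref{it:ext1}, take $\cS=T/B$, and let $T_0$ be the removable lift. In case \eqref{it:ext2}, take $\cS$ tame, and choose tame lifts $T_x$ at its branch points. These exist because an element of $H/B$ of order prime to $p$ lifts to such an element of $H$. In both cases, the remaining germs have values in $B$.
\end{proof}

\begin{corollary}\label{co:generation}
A finite $p$-subgroup $Q\subset G$ that is generated by removable subgroups is removable.
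\end{corollary}

\begin{proof}
We use induction on $|Q|$, and may assume that the generating subgroups are proper. In a $p$-group, the normal closure of a proper subgroup is proper. By (R1) and the induction hypothesis, $Q$ is therefore a product of removable normal subgroups.

It remains to treat a product $AB$ of two such subgroups. If $T$ is an $AB$-germ, then $T/B$ has values in $A/(A\cap B)$, so it lifts to an $A$-germ. Now apply Corollary~\ref{co:extension}\eqref{it:ext1}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sc:proof}

\subsection{Outline of proof}
Suppose that a tame torsor $\cT$ specializes to $\rho$. Then $\cT/O^p(G)$ is a tame torsor under a $p$-group, so it is unramified on $X_K$. Since $\pi_1(X_K)=\pi_1(X)$ by \cite[X, 1.8]{SGA1}, it is the base change of an unramified torsor on $X$. That torsor is its specialization. Thus \eqref{it:limit} implies \eqref{it:inertia}.

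The converse rests on the following local statement.

\begin{theorem}\label{th:local}
Every finite $p$-subgroup of $O^p(G)$ is removable in $G$.
\end{theorem}

\emph{Step I.} We show that a single tame torsor with nontrivial $p$-monodromy on a disc makes a whole subgroup removable (Proposition~\ref{pp:amplify}).

\emph{Step II.} Suppose that an element $c$ of order prime to $p$ acts irreducibly and nontrivially on an $\F_p$-vector space $M$. We construct such a torsor for $M\rtimes\langle c\rangle$ from a curve whose reduction has $p$-rank zero (Proposition~\ref{pp:abelian}). This generalizes Example~\ref{ex:elliptic}.

\emph{Step III.} We treat the groups $Q\rtimes\langle c\rangle$ with $Q=[Q,c]$ (Proposition~\ref{pp:solvable}). The difficulty is a central subgroup on which $c$ acts trivially. We reach it by pulling back a tame modification of a germ along the cover defined by that same germ.

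\emph{Step IV.} Puig's theorem reduces Theorem~\ref{th:local} to Step III. We then glue the local modifications into $\rho_K$.

\subsection{Details of the proof: Step I}

\begin{proposition}\label{pp:amplify}
Let $H$ be a finite group and $M\subset H$ an elementary abelian $p$-subgroup. Suppose there is a tame $H$-torsor $\cT$ on $\PP$ whose restriction to some open disc is induced from a nontrivial unramified $M$-torsor. Then some nonzero subgroup of $M$ is removable in $H$.
\end{proposition}

\begin{proof}
Tensor products are over $\F_p$, and $\varphi$ is the Frobenius map on the second factor. Norms are computed in a basis of $M$. Write $T_f$ for the $M$-torsor $\varphi(w)-w=f$.

Put $z=1/t$. Every $M$-germ at $t=0$ is $T_f$ for a unique polynomial of the form
$$f=\sum_{j>0,\ p\nmid j}v_jz^j,\qquad v_j\in M\otimes K.$$
We call such polynomials \emph{reduced}. An arbitrary polynomial is brought to reduced form by dropping its constant term and repeatedly replacing $vz^{pj}$ with $\varphi^{-1}(v)z^j$. Let $\cR$ be the set of reduced $f$ such that $T_f$ is removable in $H$. By (R2), it is stable under substituting a nonconstant polynomial for $z$ and reducing.

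\emph{The set $\cR$ is a group.} Let $f,g\in\cR$ and fix $\delta$. For sufficiently small $a\ne0$, the difference $g(1/(t-a))-g(1/t)$ has norm less than one on $|t|\ge\delta$. Hence the torsor defined by
$$f(1/t)+g(1/(t-a))$$
is a $\delta$-modification of $T_{f+g}$. Its nontrivial germs are $T_f$ at $0$ and a translate of $T_g$ at $a$. By (R3), $f+g\in\cR$.

\emph{The group $\cR$ is nonzero.} We may assume that the given disc is centered at $z=0$. The $M$-torsor is nontrivial on some closed subdisc. On a slightly larger closed disc $|z|\le R$, it has the form $T_f$. After discarding terms of norm less than one and reducing, we may assume that $f$ is a reduced polynomial. Its norm on the smaller disc is at least one, so $|f|_R>1$.

Rescale $z$ so that $|f|_1=1$. Then $R>1$. Write $f=f_0+e$, where $f_0\ne0$ is reduced with coefficients in $M\otimes k$, and $|e|_1<1$. Decrease $R>1$ so that $|e|_R<1$. Then $\cT\simeq T_{f_0}$ on $|z|<R$.

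The substitution $s\mapsto s^p$ extends to a $k$-automorphism $\sigma$ of $K$ with $|\sigma x|=|x|^p$. It fixes $f_0$. So the conjugate torsor $\sigma^n\cT$ is tame and is isomorphic to $T_{f_0}$ on $|z|<R^{p^n}$. Letting $n$ grow, we obtain $f_0\in\cR$.

\emph{The group $\cR$ contains a nonzero linear polynomial.} Let $f=\sum v_jz^j$ be a nonzero element of $\cR$ of minimal degree $h$, and suppose $h>1$. For $b\in K$, write
$$f(z+b)-f(z)=\sum_{n<h}f_n(b)z^n .$$
Each $f_n$ is a polynomial in $b$, and $f_{h-1}(b)=hv_hb$. The reduced form of this difference belongs to $\cR$, so it vanishes by minimality.

Write $h-1=ip^\nu$ with $p\nmid i$. The coefficient of $z^i$ in the reduced form is
$$\sum_{d=0}^{\nu}\varphi^{-d}\bigl(f_{ip^d}(b)\bigr).$$
This is a polynomial in $\beta=b^{1/p^\nu}$. The terms with $d<\nu$ are polynomials in $\beta^p$. So the coefficient of $\beta$ is $\varphi^{-\nu}(hv_h)\ne0$, and the polynomial cannot vanish for all $b$. Therefore $h=1$.

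\emph{Conclusion.} Put $W=\{v\in M\otimes K:vz\in\cR\}$. This is a nonzero group. The substitutions $z\mapsto\lambda z$ show that it is a $K$-subspace, and $z\mapsto z^p$ shows that it is stable under $\varphi^{-1}$. Its reduced echelon basis is therefore fixed by $\varphi$, so $W=M_0\otimes K$ for a nonzero subgroup $M_0\subset M$. Every polynomial with coefficients in $W$ is a sum of terms $v\,g(z)$ with $v\in M_0$ and $g\in K[z]$. Hence every $M_0$-germ is removable.
\end{proof}

\subsection{Details of the proof: Step II}
Fix $m>1$ prime to $p$, and a power $q$ of $p$ with $q>m$. For a monic squarefree polynomial $P$ of degree $q$, let $Y_P$ be the smooth projective curve
$$y^m=P(t).$$
It is a $\mu_m$-cover of $\PP$, totally ramified over $\infty$ and over the roots of $P$.

Suppose that $P\in\cO_K[t]$ has reduction $t^q-t$. The formulas
\begin{equation}\label{eq:expansion}
t=u^{-m},\qquad y=u^{-q}\bigl(u^{mq}P(u^{-m})\bigr)^{1/m}\in u^{-q}\bigl(1+u\cO_K[[u]]\bigr)
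\end{equation}
identify the disc $|u|<1$ with the part of $Y_P$ over $|t|>1$.

\begin{lemma}\label{lm:disc}
For such $P$, a nontrivial \'etale $\Z/p$-torsor on $Y_P$ remains nontrivial on the disc $|u|<1$.
\end{lemma}

\begin{proof}
Let $Y_0$ be the curve $y^m=t^q-t$ over $k$. The $p$-group $\F_q$ acts on it by translations in $t$. The quotient is the $y$-line, and the only ramified point is $\infty$, which is totally ramified. The Deuring--Shafarevich formula \cite{Cr} for the $p$-rank $\gamma$ of $Y_0$ reads $\gamma-1=-q+(q-1)$. So $\gamma=0$: the curve $Y_0$ has no nontrivial \'etale $\Z/p$-torsors.

Let $A\subset K((u))$ and $A_0\subset k((u))$ be the coordinate rings of $Y_P-\{\infty\}$ and $Y_0-\{\infty\}$. The monomials $t^iy^j$ with $i\ge0$ and $0\le j<m$ form a basis of each. By \eqref{eq:expansion}, they have integral Laurent expansions. Their leading terms are $u^{-n}$, where $n$ runs once through the semigroup $\Sigma=\Z_{\ge0}m+\Z_{\ge0}q$. For $f\in A$, let $\|f\|$ be the largest absolute value of its coordinates in this basis. It is also the largest absolute value of its Laurent coefficients.

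Over $\Spec A$, write the torsor as $w^p-w=f$. Suppose it is trivial on the disc. Then $f=h^p-h$ for an analytic function $h$ on $0<|u|<1$. For $0<r<1$ we have
\begin{equation}\label{eq:bound}
|h|_r\le\max\bigl(1,|f|_r^{1/p}\bigr),
\end{equation}
so $h\in K((u))$. Replace $(h,f)$ with $(h-a,\ f-a^p+a)$ for a suitable $a\in A$. We may then assume that
\begin{equation}\label{eq:gaps}
h\text{ contains no term }u^{-n}\text{ with }n\in\Sigma .
\end{equation}
The only element of $A_0$ with property \eqref{eq:gaps} is zero. Letting $r\to1$ in \eqref{eq:bound}, we see that all coefficients of $h$ are bounded by $\max(1,\|f\|^{1/p})$.

Suppose $\|f\|>1$. Choose $\lambda$ with $|\lambda|^p=\|f\|$, and let $h_0\in k((u))$ be the reduction of $h/\lambda$. Then $h_0^p$ is the reduction of $f/\lambda^p$, a nonzero element of $A_0$. Since $k((u))$ is separable over $k(Y_0)$ and $A_0$ is normal, $h_0\in A_0$. This contradicts \eqref{eq:gaps}.

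Hence $\|f\|\le1$, and the reductions of $h$ and $f$ satisfy $h_0^p-h_0=f_0$. The torsor $w^p-w=f_0$ is thus \'etale on all of $Y_0$, so it is trivial. This gives $h_0\in A_0$. By \eqref{eq:gaps}, $h_0=0$, and so $\|f\|<1$.

It follows that the original torsor is trivial over $|t|<R$ for some $R>1$. It is also trivial over $|t|>1$. These two open sets cover $Y_P$ and meet in an annulus, which is connected. So the torsor is trivial, a contradiction.
\end{proof}

\begin{proposition}\label{pp:abelian}
Let $H=M\rtimes\langle c\rangle$, where $c$ has order $m$ prime to $p$ and $M$ is a nontrivial irreducible $\F_p[\langle c\rangle]$-module. Then $M$ is removable in $H$.
\end{proposition}

\begin{proof}
Identify $\langle c\rangle$ with $\mu_m$. Call $P$ \emph{suitable} if $Y_P\to\PP$ lifts to a connected $H$-torsor that is \'etale over $Y_P$.

We first construct one suitable polynomial. Fix $0<r_1<r_2$. Let $P$ have $m$ roots in $|t|<r_1$ and its other $q-m$ roots in $|t|>r_2$. Then $Y_P$ has a section over the annulus $r_1<|t|<r_2$. Take a nonzero $v\in M$ and put $c'=vcv^{-1}$. The element $c'c^{-1}\in M$ is nonzero, so $c$ and $c'$ generate $H$.

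Induce $Y_P$ to $H$ through $\langle c\rangle$ over $|t|<r_2$, and through $\langle c'\rangle$ over $|t|>r_1$. The section trivializes both torsors on the annulus, and we glue them accordingly. The result lifts $Y_P$ and is \'etale over it. It is connected, because the component containing the section is stable under both $c$ and $c'$.

The curves $Y_P$ form a smooth proper family over the irreducible $k$-variety of monic squarefree polynomials of degree $q$. A connected \'etale cover of a geometric fiber deforms, together with the lifts of automorphisms of the family, to a connected \'etale cover of the geometric generic fiber \cite[X, \S2]{SGA1}. Hence every $P$ whose $q$ lower coefficients are algebraically independent over $k$ is suitable.

Since $k((s))$ has infinite transcendence degree over $k$, we can choose such a $P$ with reduction $t^q-t$. Let $\cT$ be the corresponding $H$-torsor. It is tame, and so is its pullback along the map $\PP\to\PP$ given by $t=u^{-m}$. Over $|u|<1$, this pullback is induced from the $M$-torsor $\cT\to Y_P$, which is nontrivial there by Lemma~\ref{lm:disc}.

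Proposition~\ref{pp:amplify} now gives a nonzero removable subgroup of $M$. Its conjugates generate $M$, so $M$ is removable by Corollary~\ref{co:generation}.
\end{proof}

\subsection{Details of the proof: Step III}

\begin{proposition}\label{pp:solvable}
Let $H=Q\rtimes\langle c\rangle$, where $Q$ is a finite $p$-group, $c$ has finite order prime to $p$, and $Q=[Q,c]$. Then $Q$ is removable in $H$.
\end{proposition}

\begin{proof}
We use induction on $|Q|$, and assume $Q\ne1$. Let $Z$ be a minimal normal subgroup of $H$ contained in the center of $Q$. It is an irreducible $\F_p[\langle c\rangle]$-module. By induction, $Q/Z$ is removable in $H/Z$. By Corollary~\ref{co:extension}\eqref{it:ext2}, it suffices to prove that $Z$ is removable in $H$. If $c$ acts nontrivially on $Z$, this follows from Proposition~\ref{pp:abelian}.

Assume therefore that $Z\simeq\Z/p$ is central in $H$. Then
\begin{equation}\label{eq:noretraction}
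\text{no homomorphism }Q\to Z\text{ restricts to the identity on }Z.
\end{equation}
Indeed, by averaging we could make such a homomorphism $c$-invariant, and it would then vanish on $[Q,c]=Q$.

The maximal pro-$p$ quotient of the absolute Galois group of $K((t))$ is free of infinite rank \cite[II.2.2]{Se}. So there is a germ $T$ with monodromy group $Q$. Over a small disc $\Delta$, the total space of $T/Z$ is a disc $\Delta'$. Denote its coordinate by $u$ and the projection by
$$\pi:\Delta'\to\Delta .$$
The group $Q/Z$ acts on $\Delta'$ and fixes the point $u=0$.

Let $\cS$ be a tame $H/Z$-torsor on $\Delta$ that is a $\delta$-modification of $T/Z$. By Lemma~\ref{lm:lift}, it has a lift to $H$ that is tame at the branch points of $\cS$. The wild germs of this lift have values in $Z$, so they are given by polar parts of Artin--Schreier equations. Choose a rational function with the opposite polar parts and no other poles. Since $Z$ is central, we can twist the lift by the $Z$-torsor of this function. We obtain a \emph{tame} lift $\cT$ of $\cS$.

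Let $A\subset\Delta$ be the annulus $|t|>\delta$, and put $A'=\pi^{-1}(A)$. Over $A$, the torsor $\cS$ is induced from $A'\to A$. The preimage of $A'$ in $\cT$ is an unramified $Q$-torsor $E\to A$ with $E/Z=A'$. The pullback $\pi^*\cT$ is tame on $\Delta'$, and over $A'$ it is induced from the $Z$-torsor $E\to A'$.

After slightly shrinking $\Delta$ and increasing $\delta$, we can write $E\to A'$ as
$$w^p-w=\xi_++\xi_-,$$
where $\xi_+$ involves the nonnegative powers of $u$ and $\xi_-$ the negative powers. The series $\xi_+$ converges on $\Delta'$. The series $\xi_-$ converges on the open disc $\Omega\subset\PP$ around $u=\infty$ for which $\Omega\cap\Delta'=A'$.

Twist $\pi^*\cT$ by the $Z$-torsor of $-\xi_+$, and glue the result to the $Z$-torsor of $\xi_-$ on $\Omega$. This gives a tame $H$-torsor on $\PP$. If the torsor of $\xi_-$ is nontrivial on $\Omega$, then $Z$ is removable by Proposition~\ref{pp:amplify}.

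Suppose instead that it is trivial. Then $E\to A'$ extends to the unramified $Z$-torsor $\widetilde E\to\Delta'$ defined by $\xi_+$. We claim that an isomorphism over $A'$ between two Artin--Schreier torsors on $\Delta'$ extends uniquely to $\Delta'$. Indeed, suppose $h=h_++h_-$ is analytic on $A'$ and $h^p-h$ extends to $\Delta'$. Then $h_-^p=h_-$, and so $h_-=0$.

Consequently, the action of $Q$ on $E$ extends to $\widetilde E$. It preserves the fiber over $u=0$ and commutes with $Z$. This fiber is a principal homogeneous space under $Z$, so the action defines a homomorphism $Q\to Z$ that is the identity on $Z$. This contradicts \eqref{eq:noretraction}.
\end{proof}

\subsection{Details of the proof: Step IV}
We use the hyperfocal subgroup theorem in the following form.

\begin{theorem}[L.~Puig \cite{Pu}; see also {\cite[Lemma~2.2]{BCGLO}}]\label{th:puig}
Let $S$ be a Sylow $p$-subgroup of a finite group $H$. Then $S\cap O^p(H)$ is generated by the subgroups $[Q,c]$, where $Q\subset S$ is a subgroup and $c\in N_H(Q)$ has order prime to $p$. \qed
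\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $S$ be a Sylow $p$-subgroup of $G$. It is finite, and it suffices to prove that $S\cap O^p(G)$ is removable.

Let $G_1\subset G$ be an open normal subgroup of order prime to $p$. Then $S$ maps isomorphically onto a Sylow subgroup of $G/G_1$, and $O^p(G)$ is the preimage of $O^p(G/G_1)$. For $Q\subset S$, the Frattini argument shows that $N_G(Q)\to N_{G/G_1}(Q)$ is surjective. By Theorem~\ref{th:puig}, the group $S\cap O^p(G)$ is therefore generated by subgroups $[Q,c]$, where $c\in N_G(Q)$ topologically generates a group $\Gamma$ of order prime to $p$.

For coprime actions we have $[[Q,c],c]=[Q,c]$. By Corollary~\ref{co:generation} and (R1), it is thus enough to prove that $Q$ is removable in $Q\rtimes\Gamma$ when $Q=[Q,c]$.

Let $\overline\Gamma\simeq\mu_m$ be the image of $\Gamma$ in $\Aut(Q)$. Note that
\begin{equation}\label{eq:fiberproduct}
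Q\rtimes\Gamma=(Q\rtimes\overline\Gamma)\times_{\overline\Gamma}\Gamma .
\end{equation}
Let $T$ be a $Q$-germ. Proposition~\ref{pp:solvable} gives a tame $\delta$-modification $\cT$ of $T$ with group $Q\rtimes\overline\Gamma$. The torsor $\cT/Q$ is trivial for $|t|>\delta$, so it extends to $\PP$. It is the Kummer torsor of a function
$$g=\prod_i(t-a_i)^{n_i},\qquad |a_i|\le\delta,\qquad m\mid\sum_i n_i .$$
Changing one exponent by a multiple of $m$, we may assume that $\sum n_i=0$.

The roots of $g$ of order prime to $p$ define a tame $\Gamma$-torsor $\cK$ whose $\overline\Gamma$-quotient is $\cT/Q$. It is trivial for $|t|>\delta$, because $|g-1|<1$ there. By \eqref{eq:fiberproduct}, the fiber product $\cT\times_{\cT/Q}\cK$ is a tame $\delta$-modification of $T$ with group $Q\rtimes\Gamma$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Assume \eqref{it:inertia}. Let $x\in X$ be a wild point of $\rho$, with local parameter $t$. The inertia group at $x$ has the form $Q\rtimes\Gamma$, where $Q\subset O^p(G)$ is a finite $p$-group and $\Gamma$ is procyclic of order prime to $p$.

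The points of $X_K$ that reduce to $x$ form the disc $|t|<1$. On this disc, $\rho_K$ is pulled back from the restriction of $\rho$ to $k((t))$. By \eqref{eq:fiberproduct}, it is a fiber product $T\times_{T/Q}\cK$. Here $T$ is a torsor under the finite group $Q\rtimes\overline\Gamma$, and $\cK$ is a tame $\Gamma$-torsor given by roots of $t$.

Apply Lemma~\ref{lm:lift} with $B=Q$, $\cS=T/Q$, and a tame lift at $0$. For any small $\delta$, we obtain a lift $\cT$ of $T/Q$ that is tame at $0$ and agrees with $T$ for $|t|>\delta$. Then $\cT\times_{T/Q}\cK$ is tame at $0$ and agrees with $\rho_K$ for $|t|>\delta$. Near any other $K$-point of the disc, $\cK$ is trivial, so the fiber product has a germ with values in $Q$. These germs are removable by Theorem~\ref{th:local}. Removing them, we obtain a tame $G$-torsor on the disc that agrees with $\rho_K$ for $|t|>\delta$.

Do this at every wild point, and glue the results to $\rho_K$. We get a tame analytic $G$-torsor on $X_K$ with finitely many branch points. Its finite quotients are algebraic, so it is a tame torsor on a dense open subset of $X_K$. It is isomorphic to $\rho_K$ near the point given by the Gauss valuation. Therefore it specializes to $\rho$.
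\end{proof}

\section{Applications}

In this section, $G$ is finite and $\rho$ satisfies the conditions of Theorem~\ref{th:main}. The conditions hold for every $\rho$ if $G$ has no quotient of order $p$, for instance if $G$ is perfect.

\subsection{Algebraic families}

\begin{corollary}\label{co:family}
There are a smooth connected curve $C$ over $k$, a point $b_0\in C(k)$, an open set $V\subset X\times C$ meeting every fiber over $C$, and an \'etale $G$-torsor on $V$ with the following properties. Its fiber at $b_0$ is generically isomorphic to $\rho$, and its fibers at all other points of $C(k)$ are tame.
\end{corollary}

\begin{proof}
The torsor given by Theorem~\ref{th:main} extends to an \'etale torsor on an open subset of $X\otimes\cO_K$ that meets the special fiber. This torsor is defined over a finitely generated $k$-subalgebra $R\subset\cO_K$, which we may take to contain $s$. The map $R\subset\cO_K\to k$ gives a point $b_0\in\Spec R$ with the required fiber.

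The geometric generic fiber is tame. Hence so are the fibers over a dense open subset of $\Spec R$. Choose an irreducible curve through $b_0$ that meets this subset, normalize it, and delete finitely many points.
\end{proof}

\subsection{Liftings with ramification prime to $p$}
We also obtain birational liftings to characteristic zero with a restriction on the ramification indices. The base is a valuation ring of rank two, whereas it is discrete in \cite{Ga}.

\begin{corollary}
Let $\mathcal X$ be a smooth proper lifting of $X$ to the Witt vectors $W(k)$. There is a valuation ring $\cO\supset W(k)$ with residue field $k$, and a $G$-cover of the generic fiber of $\mathcal X_\cO$, such that the cover specializes to $\rho$ and all its ramification indices are prime to $p$.
\end{corollary}

\begin{proof}
By Grothendieck's theorem \cite[XIII, \S2]{SGA1}, the tame cover of $X_K$ lifts to $\mathcal X\otimes W(K)$ with the same ramification indices. Let $\cO$ be the preimage of $\cO_K$ in $W(K)$. The Gauss valuation for $\cO$ is the composite of those for $W(K)$ and for $\cO_K$. The cover is unramified at both stages, and its final reduction is $\rho$.
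\end{proof}

\section{Remarks}

\subsection{Rigid local systems}
Theorem~\ref{th:ladic} applies to every wild rigid sheaf with tame determinant, such as a Kloosterman sheaf of rank at least two. However, these sheaves cannot be reached from the families constructed by Katz.

\begin{proposition}\label{pp:rigid}
Let $\cL$ be an irreducible, tame, cohomologically rigid $\Ql$-local system on an open subset of $\PP_K$, with quasi-unipotent local monodromy. If $\cL$ specializes to $L$, then $L$ is tame.
\end{proposition}

\begin{proof}
In rank one, this follows from Theorem~\ref{th:ladic}. In higher rank, choose $N$ prime to $p$ such that all local eigenvalues are $N$-th roots of unity, and let $n$ be the number of finite singular points. By \cite[Theorem~8.4.1]{Ka}, $\cL$ is a pullback of a lisse sheaf on the space of $n+1$ distinct ordered points of the affine line over $\Z[\mu_N,1/N\ell]$.

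This space has a smooth compactification whose boundary is a relative normal crossing divisor. By Abhyankar's lemma \cite[XIII, 2.3 and 5.5]{SGA1}, the inertia groups of the sheaf at all points of characteristic $p$ of the compactification have order prime to $p$. By properness, the same holds for the inertia group of $\cL$ at every valuation of $K(t)$.

Apply this to the composite of the Gauss valuation with the valuation of $k(t)$ at a point $x$. Its inertia group maps onto the inertia group of $L$ at $x$.
\end{proof}

\subsection{The number of branch points}\label{sc:number}
Our proof gives no bound for the number of tame points that merge into a given wild point. By Deligne's semicontinuity theorem \cite{La}, for a fixed rank this number must grow with the Swan conductor.

In Example~\ref{ex:elliptic}, nothing is lost in the limit. For a faithful two-dimensional representation of the dihedral group, three reflections merge into a point of Artin conductor three. We do not know whether every local system with tame determinant is a limit of tame local systems with the same total Artin conductor.

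\end{document}
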